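\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage,indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Limit theorems for the coupling time\\of heat-bath dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coupling time of the monotone heat-bath dynamics determines the cost of exact sampling by coupling from the past. Without interaction, it is the coupon collector's time. Collevecchio, El\c{c}i, Garoni and Weigel conjectured that on discrete tori it remains asymptotically Gumbel when interaction is present, with standard deviation asymptotic to $\pi/\sqrt6$ times the relaxation time. We prove both assertions for the random-cluster model with any $q\ge1$, in the whole subcritical phase in all dimensions and at all non-critical parameters in dimension two. We also prove them for the Ising model everywhere off the phase transition line. The proof combines a Poisson approximation for the last islands of disagreement with a thinning of the point process of updates.
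\end{abstract}

\section{Introduction}

Coupling from the past, due to Propp and Wilson \cite{PW}, is the best-known method of drawing exact samples from the stationary law of a Markov chain. Its standard applications are to the Ising and random-cluster models. The method has a random running time, and the distribution of this time is an interacting version of the coupon collector's problem.

The problem can be stated as follows. Each of $N$ sites carries the value $0$ or $1$. At every step a site is picked uniformly, and its value is redrawn from the conditional law given all other values. Two copies of this chain start from the two constant configurations and use the same random numbers. The \emph{coupling time} $\tau$ is the first step at which they coincide. It has the same law as the depth into the past that the Propp--Wilson algorithm must reach.

If the sites do not interact, the copies meet as soon as every site has been picked. The theorem of Erd\H{o}s and R\'enyi \cite{ER} then gives
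\begin{equation}\label{ER}
\lim_{N\to\infty}\PP\Bigl\{\frac\tau N-\ln N\le x\Bigr\}=\exp(-\e^{-x}),\quad x\in\mathbb R.
\end{equation}
With interaction, an update may fail to remove a disagreement, and it may also create one. Collected coupons can thus be lost again under the influence of the missing ones.

The order of $\tau$ on tori is well understood. Bounds of order $N\ln N$ away from phase transitions follow from the work of Martinelli and Olivieri \cite{MO} for the Ising model, and from \cite{BS}, \cite{HS}, and \cite{GS} for the random-cluster model. Sharper results concern a different quantity, the mixing time. Cutoff was proved for the Ising model in \cite{LS13} and \cite{LS16}, and for the random-cluster model with small $p$ in \cite{GaSe}; see \cite{YS} for recent work on the Potts model. Among other non-monotone relatives of \eqref{ER}, we mention a collector who loses coupons independently of the rest of his collection \cite{AG}, and the subcritical contact process \cite{DR}.

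The limiting distribution of $\tau$ was studied by Collevecchio, El\c{c}i, Garoni and Weigel \cite{CEGW}. For the random-cluster model on tori, with $q\ge1$ and generic parameters, they conjectured that the standardized coupling time converges to a Gumbel law, and that its standard deviation is asymptotic to $\pi/\sqrt6$ times the relaxation time. They obtained rigorous results in dimension one and numerical evidence in dimensions two and three, and they considered the same questions for the Ising model. As far as we know, no interacting case in dimension $d\ge2$ has been proved. We prove these assertions for all $p<p_c$ in every dimension, for all $p\ne p_c$ in dimension two, and for the Ising model off its transition line. The critical point, and $p>p_c$ for $d\ge3$, are not covered.

Our approach has parallels in Ilienko's paper \cite{Il} on the extended coupon collector's problem. There the model is poissonized, the last missing coupons are shown to be asymptotically Poisson, and a normalization that is hard to handle is replaced by a thinning. Here the last missing coupons are small, distant islands of disagreement. To derive the Gumbel law from their Poisson behaviour, we need their expected number $\mu(t)$ to satisfy $\mu(t+s)/\mu(t)\to\e^{-\lambda s}$. No formula for $\mu$ is available, and spectral arguments give only its exponential order. We therefore rescale time: multiplying the running time by a factor less than one is equivalent to thinning the updates at a fixed horizon. In the thinning parameter, $\mu$ has a convexity property which upgrades the exponential order to the required ratio limit. This step, given in Section \ref{sec_thin}, is related to the binomial smoothing in the ratio limit theorems of Kingman and Orey \cite{KO} and Gerl \cite{Gerl}.

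Two further tools are borrowed. The space-time blocks of Section \ref{sec_blocks} are in the spirit of \cite{MO} and \cite{LS16}. The influence theorem of \cite{BKKKL} handles the initial stage of the random-cluster dynamics, during which one of the two copies crosses a percolation transition and its updates are not local.

\section{Preliminaries and main results}

Let $d\ge2$, and equip the torus $\mathbb T_n=(\mathbb Z/n\mathbb Z)^d$ with the $\ell^\infty$ distance. We consider a measure $\pi_n$ on $\{0,1\}^V$ of one of three kinds. The elements of $V$ are called sites, and $N=|V|$.
\begin{itemize}
\item[(a)] The Ising model. Here $V=\mathbb T_n$ and $\pi_n(\eta)\propto\exp(\beta\sum_{x\sim y}\sigma_x\sigma_y+h\sum_x\sigma_x)$, where $\sigma=2\eta-1$ and $\beta\ge0$. We assume that $\beta<\beta_c(d)$ or $h\ne0$.
\item[(b)] The random-cluster model. Here $V$ is the set of edges, the value $1$ means open, and $\pi_n(\eta)\propto p^{|\eta|}(1-p)^{N-|\eta|}q^{k(\eta)}$, where $|\eta|=\sum_v\eta(v)$ and $k(\eta)$ counts the open components. We assume that $q\ge1$ and $0<p<p_c(q,d)$.
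\item[(c)] The same model with $d=2$, $q\ge1$, and $p_c(q,2)<p<1$.
\end{itemize}
Let $c_v(\eta)$ be the conditional probability of the value $1$ at $v$, given $\eta$ off $v$. It is increasing in $\eta$ and lies in $[\kappa,1-\kappa]$ for some $\kappa>0$ independent of $n$. An \emph{update} at $v$ draws a uniform $U\in[0,1]$ and replaces $\eta(v)$ by the indicator of $\{U<c_v(\eta)\}$. Updates preserve the order between configurations. Let $\tau_n$ be the number of updates, at independent uniform sites, after which the configurations $\mathbf 0$ and $\mathbf 1$ have merged.

As in \cite{Hol} and \cite{Il}, we poissonize. Each site is now updated at the times of a unit-rate Poisson process on $\mathbb R$. Write $\Phi_{s,t}$ for the composition of the updates in $(s,t]$, and put
\[
X_t^+=\Phi_{0,t}(\mathbf 1),\qquad X_t^-=\Phi_{0,t}(\mathbf 0),\qquad D_t=\{v\colon X_t^+(v)\ne X_t^-(v)\}.
\]
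Then $T_n=\inf\{t\colon D_t=\varnothing\}$ satisfies
\begin{equation}\label{depois}
NT_n=\sum_{j=1}^{\tau_n}E_j,
\end{equation}
where the $E_j$ are i.i.d.\ $\mathsf{Exp}(1)$ and independent of $\tau_n$. Let $\lambda_n$ be the spectral gap of the poissonized chain. The discrete chain has relaxation time $t_{\mathrm{rel}}=N/\lambda_n$. Let $G$ be a random variable with distribution function $\exp(-\e^{-x})$.

\begin{theorem}\label{th_main}
In each of the cases {\rm(a)--(c)}, $\lambda_n$ converges to some $\lambda\in(0,1]$. There are numbers $t_n$ with $\lambda_nt_n=\ln N+O\bigl((\ln\ln N)^3\bigr)$ such that
\[
\lambda(T_n-t_n)\xrightarrow dG\quad\text{as }n\to\infty,
\]
and all moments converge as well.
\end{theorem}

The second result describes what is left to be coupled near time $t_n$. Give each site $v$ a position $x(v)\in\mathbb T_n$: a vertex is its own position, and the edge $\{x,x+e_j\}$ has position $x$. Distances between sites are those between their positions. Link two sites of $D_t$ if their distance is at most $\ln^2N$. We call the resulting components \emph{islands}, and denote their number by $Z_t$.

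\begin{theorem}\label{th_pois}
For every $s\in\mathbb R$, $Z_{t_n+s/\lambda}\xrightarrow d\mathsf{Pois}(\e^{-s})$ as $n\to\infty$.
\end{theorem}

Returning to discrete time gives the assertions conjectured in \cite{CEGW}.

\begin{corollary}
In each of the cases {\rm(a)--(c)}, $t_{\mathrm{rel}}\sim N/\lambda$ and
\[
\EE\tau_n\sim t_{\mathrm{rel}}\ln N,\qquad
\sqrt{\Var\tau_n}\sim\frac\pi{\sqrt6}\,t_{\mathrm{rel}},\qquad
\frac{\tau_n-\EE\tau_n}{\sqrt{\Var\tau_n}}\xrightarrow d\frac{\sqrt6}\pi(G-\EE G).
\]
\end{corollary}

Indeed, \eqref{depois} gives $\EE(T_n-\tau_n/N)^2=\EE T_n/N\to0$. So the limit law and the first two moments pass from $T_n-t_n$ to $\tau_n/N-t_n$, and $\Var G=\pi^2/6$.

\begin{remark}
The limit is not simply inherited from \eqref{ER}. For the Ising model with $h=0$, the total spin has Dirichlet form at most $N$. By Griffiths' inequalities, its variance is at least $N(1+2d\tanh\beta)$. Hence $\lambda<1$ whenever $\beta>0$, and the copies meet long after every site has been updated.
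\end{remark}

We end this section with the known facts used below. Throughout, $n$ is large, and $c,C$ are positive constants which depend only on the model and may change from line to line. The set of sites within distance $R$ of $v$ is denoted by $B_R(v)$.

A configuration $\eta$ partitions $\mathbb T_n$ into connected \emph{droplets}, and $\Delta(x,\eta)$ denotes the droplet containing $x$. In case (a), droplets are single vertices. In case (b), they are the open components. In case (c), we label faces by their lower left corners, and droplets are the components of faces joined across closed edges. They have the following property.
\begin{itemize}
\item[(R)] If $\diam\Delta(x(v),\eta)<n/4$, then this droplet and $c_v(\eta)$ do not change when $\eta$ is modified at sites at distance more than $1$ from the droplet.
\end{itemize}
This is clear in case (a). In the other cases, $c_v(\eta)$ depends only on whether the ends of $v$ are connected off $v$, which settles (b). In case (c), let $\Delta'$ be the part of the droplet reached from the face $x(v)$ without crossing $v$. If $\Delta'$ contains the face on the other side of $v$, a contractible dual circuit separates the ends of $v$. Otherwise, the boundary of $\Delta'$ contains an open path joining them off $v$.

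We also use two equilibrium estimates, valid for all $n$ and $R$:
\begin{gather}
\pi_n\bigl(\eta(v)=1\mid\eta=1\text{ off }B_R(v)\bigr)-\pi_n\bigl(\eta(v)=1\mid\eta=0\text{ off }B_R(v)\bigr)\le C\e^{-cR},\label{WM}\\
\pi_n\bigl(\diam\Delta(x,\eta)\ge R\bigr)\le C\e^{-cR}.\label{SD}
\end{gather}
By \cite{DRT}, if $q\ge1$ and $p<p_c$, the wired measure on a box of radius $R$ connects the centre to the boundary with probability at most $\e^{-cR}$. The standard comparison and coupling of boundary conditions (see \cite{Gr}) then give both estimates in case (b). The Edwards--Sokal coupling gives \eqref{WM} in case (a) with $h=0$. Case (c) follows by planar duality, since $p_c$ is the self-dual point \cite{BD}. For $h\ne0$, \eqref{WM} is the exponential weak mixing proved in \cite{Ott}.

Finally, put $m(t)=\PP\{v\in D_t\}$. This function does not depend on $v$, is non-increasing, and satisfies
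\begin{equation}\label{m_basic}
m(t+s)\ge\e^{-s}m(t),\qquad \e^{-\lambda_nt}\le\PP\{T_n>t\}\le Nm(t).
\end{equation}
The first inequality holds because a disagreement persists until its site is updated. For the second, start two copies at the maximum and the minimum of an eigenfunction belonging to $\lambda_n$. In particular, $m(t)\ge\e^{-t}$. Since $m(t)=O(\e^{-\lambda_nt})$ for fixed $n$, we have $\lambda_n\le1$.

\section{Clusters of disagreement I.\\Space-time blocks}\label{sec_blocks}

Let $(Y_t,t\in\mathbb R)$ be the stationary chain obtained from our updates by coupling from the past. For $B\subset V$, the \emph{bounding processes on $B$ started at time $s$} begin from $\mathbf 0$ and $\mathbf 1$ at time $s$ and use only the updates in $B$. From then on, every copy of the chain lies between them. Let $\psi(R,t)$ be the maximum over $v$ of the probability that the bounding processes on $B_R(v)$ disagree at $v$ after running for time $t$. It is non-increasing in both arguments.

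The next lemma is the argument of \cite{MO}, which was carried over to the random-cluster model in \cite{HS} and \cite{GS}. We prove the weak form that we need.

\begin{lemma}\label{lem_MO}
Uniformly in $n$, $\psi(R,R)\le C\e^{-c\sqrt R}$.
\end{lemma}

\begin{proof}
Let $1\le r\le R$, and start the bounding processes on $B_{2R}(v)$ at time $0$. Let $A$ be the event that they agree on $B_r(v)$ at time $R$, so that $\PP(A^c)\le Cr^d\psi(R,R)$. A disagreement at $v$ at time $2R$ forces one for the bounding processes restarted at time $R$. This event is independent of $A$ and has probability at most $\psi(R,R)$.

Let $W^+$ and $W^-$ start at time $R$ from $Y_R$ on $B_r(v)$, with all other sites frozen at $1$ and $0$, respectively. Always $W^-\le W^+$, and on $A$ they enclose our two processes. The law of $W^+_R$ is dominated by $\pi_n(\cdot\mid\eta=1\text{ off }B_r(v))$, which is invariant for $W^+$. The symmetric statement holds for $W^-$. By \eqref{WM}, $\EE[W_{2R}^+(v)-W_{2R}^-(v)]\le C\e^{-cr}$. Thus $a(R)=\sup_n\psi(R,R)$ satisfies
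\begin{equation}\label{rec}
a(2R)\le Cr^da(R)^2+C\e^{-cr}.
\end{equation}

For fixed $r$, each bounding process on $B_r(v)$ converges to its invariant law uniformly in $n$, because $c_v\ge\kappa$. Since $\psi(R,R)\le\psi(r,R)$, \eqref{WM} shows that $a(R)\to0$. Put $b(R)=\max\{a(R),\e^{-\sqrt R}\}$ and take $r=\lceil(2/c)\ln(1/b(R))\rceil$ in \eqref{rec}. For large $R$ this gives $b(2R)\le b(R)^{\sqrt2}$, and the claim follows by iteration.
\end{proof}

Fix a large integer $L$. For $u\in[\frac12,2]$, let $\PP_u$ be the law under which each site is updated at rate $1$ up to time $L$ and at rate $u$ afterwards. For an integer $1\le M\le\sqrt n$, put
\begin{equation}\label{tu}
H=(M+1)L,\qquad t(u)=L+uML.
\end{equation}
Time $H$ under $\PP_u$ corresponds to time $t(u)$ under $\PP=\PP_1$.

Split each coordinate circle into arcs with lengths in $[L,2L)$. This divides $\mathbb T_n$, and hence $V$, into boxes $Q_i$ indexed by a smaller torus. The \emph{block} $(i,k)$ is the set $Q_i\times[kL,(k+1)L]$, and $k\in\{0,\ldots,M\}$ is its \emph{layer}. The distance between blocks is the $\ell^\infty$ distance between their indices.

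For $k\ge1$, consider the bounding processes on the set of sites within distance $2L$ of $Q_i$, started at time $(k-1)L$. The block $(i,k)$ is \emph{good} if, at all times in $[kL,(k+1)L]$, these processes agree within distance $L$ of $Q_i$, and their droplets meeting $Q_i$ have diameter at most $L/2$. Otherwise it is \emph{bad}. This status depends only on the updates in layers $k-1$ and $k$ within distance $2$ of the block. Blocks of layer $0$ have no status.

Call a set of blocks \emph{$r$-connected} if it is connected by steps of length at most $r$. The $1$-connected components of the set of bad blocks are called \emph{clusters}, and its $5$-connected components are called \emph{clans}. Fix $\delta=\delta(d)>0$ so small that, for each block $b$,
\begin{equation}\label{animals}
\sum_{\Gamma\ni b,\ \Gamma\text{ is $5$-connected}}(\delta\e^2)^{|\Gamma|}\le1.
\end{equation}

\begin{lemma}\label{lem_bad}
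If $L$ is large enough, then $\PP_u\{\text{all blocks of $\Gamma$ are bad}\}\le\delta^{|\Gamma|}$ for every set $\Gamma$ of blocks in layers $1,\ldots,M$ and every $u\in[\frac12,2]$.
\end{lemma}

\begin{proof}
Where the bounding processes agree, they equal $Y$. By Lemma \ref{lem_MO}, \eqref{SD}, and (R), the conditions on $(i,k)$ fail at a given time $s\ge kL$ with probability at most $CL^d\e^{-c\sqrt L}$. These processes jump at rate at most $CL^d$, so the first failure lasts for a time $L^{-d}$ with probability at least $c$. Integrating over $s\in[kL,(k+1)L+1]$, we see that the block is bad with probability at most $CL^{2d+1}\e^{-c\sqrt L}$, with constants independent of $L$. Finally, $\Gamma$ contains at least $9^{-d-1}|\Gamma|$ blocks at mutual distances at least $5$, and their statuses are independent.
\end{proof}

From now on $L$ is fixed, and constants may depend on it. A set of blocks is \emph{small} if it has at most $2LM$ elements. The cluster and the clan \emph{of a site} $v$ are those of the block of layer $M$ containing $v$; they are empty if this block is good. By \eqref{animals} and the bound $m(t(u))\ge\e^{-3LM}$,
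\begin{equation}\label{large}
\PP_u\{\text{the clan of $v$ is not small}\}\le\e^{-4LM}\le\e^{-M}m(t(u)).
\end{equation}

The next lemma says that a cluster carries its disagreements without help from outside. Call $\eta$ \emph{admissible} if $X_L^-\le\eta\le X_L^+$.

\begin{lemma}\label{lem_loc}
Let $\cC$ be a small cluster for a realization $\omega$ of the updates.
\begin{itemize}
\item[\rm(i)] Suppose that $v\in D_H$ and $\cC$ is the cluster of $v$. Then $\cC$ contains a self-avoiding path from the block of $v$ to layer $1$, along which the layer never increases. For each $k=1,\ldots,M$, the last block $(i,k)$ of this path in layer $k$ satisfies $Q_i\cap D_{kL}\ne\varnothing$.
\item[\rm(ii)] Let $\omega'$ coincide with $\omega$ on all blocks within distance $3$ of $\cC$. Then $\cC$ is a cluster for $\omega'$. Let $\eta$ and $\eta'$ be admissible for $\omega$ and $\omega'$, respectively, and equal on every $Q_i$ with $(i,1)\in\cC$. Then their evolutions from time $L$, under $\omega$ and $\omega'$, coincide on all blocks of $\cC$.
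\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta$ be admissible and $\eta_s=\Phi_{L,s}(\eta)$. On a good block, $\eta_s$ equals the bounding processes of that block. By (R), its droplets meeting the block have diameter at most $L/2$. In particular, $X^+$ and $X^-$ can disagree only in bad blocks.

Consider an update at $(w,s)$ in a block $(i,k)\in\cC$, and let $\Delta=\Delta(x(w),\eta_{s-})$. Let $\cC'$ be the $1$-connected component of $(i,k)$ among the bad blocks of layer $k$. If $\diam\Delta>L/2$, every block of layer $k$ meeting $\Delta$ is bad, and so belongs to $\cC'$. Therefore, whatever the size of $\Delta$, all sites within distance $1$ of it lie in blocks of layer $k$ within distance $1$ of $\cC'$. Also $\diam\Delta\le CM<n/4$, so (R) applies.

For (i), take $\eta=X_L^+$. If this update leaves a disagreement at $w$, then by (R) there was a disagreement within distance $1$ of $\Delta$ just before it. The block of that disagreement is bad, so it belongs to $\cC'$. Going back through finitely many updates, we trace any disagreement in $\cC'$ to one at time $kL$ in some block $(i',k)\in\cC'$. If $k\ge2$, the block $(i',k-1)$ contains it too, and we continue from there. Choosing a self-avoiding path within each layer proves (i).

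For (ii), the blocks within distance $1$ of $\cC$ have the same bounding processes under $\omega$ and $\omega'$. So $\cC$ is still a cluster, and the two evolutions agree on the good blocks adjacent to it. On $\cC$ we proceed in chronological order. At the initial time of a block $(i,k)\in\cC$, the evolutions agree by assumption if $k=1$. If $k\ge2$, they agree because $(i,k-1)$ is good or belongs to $\cC$. Each update inside $\cC$ preserves the agreement, by the second paragraph and (R).
\end{proof}

\begin{remark}\label{rem_tori}
Neither the bounding processes on a fixed box nor the rule computing $c_v$ from a droplet of bounded size depends on $n$, once $n$ is large. So the proof of (ii) also applies when $\omega'$ lives on another large torus, provided that the two tori and their partitions are identified on a fixed box containing all blocks within distance $3$ of $\cC$.
\end{remark}

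By (i), the cluster of a site of $D_H$ has at least $M$ blocks, whether it is small or not. Hence $m(H)\le\e^{-2M}$. Taking $M=\lceil\ln N\rceil$ and using \eqref{m_basic}, we obtain
\begin{equation}\label{gap}
1/(2L)\le\lambda_n\le1.
\end{equation}

\section{Clusters of disagreement II.\\The rate of decay}

We first show that a surviving clan typically has narrow ends. Call a clan \emph{regular} if it is small and has at most $\ln^2M$ blocks in each of the layers $1$ and $M$.

\begin{lemma}\label{lem_reg}
If $M$ exceeds a suitable constant, then, for $t=t(u)$,
\[
\PP_u\{v\in D_H\text{ and the clan of $v$ is regular}\}\ge m(t)/2.
\]
\end{lemma}

\begin{proof}
By \eqref{large}, we may restrict attention to small clans. If $v\in D_H$, such a clan meets all layers. Put $j=\lceil5d\ln M\rceil$.

Suppose that the clan has more than $\ln^2M$ blocks in layer $M$. Restrict it to the top $j$ layers, and let $\Gamma$ be the union of those $5$-connected components of the restriction which meet layer $M$. Each of them comes within distance $5$ of a layer below the top $j$, so it has at least $j/5$ blocks. Each contains one of the at most $CM^d$ top blocks within distance $10LM$ of the block of $v$. Moreover, $|\Gamma|>\ln^2M$. By Lemma \ref{lem_bad} and \eqref{animals}, a bad set with these properties exists with probability at most
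\[
\e^{-\ln^2M}\sum_\Gamma(\delta\e)^{|\Gamma|}\le\e^{-\ln^2M}\bigl(1+\e^{-j/5}\bigr)^{CM^d}\le C\e^{-\ln^2M}.
\]
Its existence depends only on the updates after time $(M-j)L$. By Lemma \ref{lem_loc}(i), $D_{(M-j)L}$ must also contain a site within distance $CM$ of $v$. This is an independent event, of probability at most $CM^dm(t-u(j+1)L)\le M^Cm(t)$ by \eqref{m_basic}.

If the clan has more than $\ln^2M$ blocks in layer $1$, the same estimate applies to the layers $1,\ldots,j$, and involves only the updates before time $(j+1)L$. In addition, the copies restarted from $\mathbf 0$ and $\mathbf 1$ at that time must disagree at $v$ at time $H$. This event is again independent and has probability at most $M^Cm(t)$.

Thus irregular clans contribute at most $(\e^{-M}+M^C\e^{-\ln^2M})\,m(t)$.
\end{proof}

We can now identify the exponential order of $m$. For the Ising model under stronger mixing assumptions, results of this kind go back to Holley \cite{Holley}; see also \cite{LS13}. Below, $t_*$ is a sufficiently large constant.

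\begin{proposition}\label{prop_rate}
For $t_*\le t\le\ln^2N$,
\[
ct^{-d}\e^{-\lambda_nt}\le m(t)\le\e^{C\ln^3t}\,\e^{-\lambda_nt}.
\]
\end{proposition}

\begin{proof}
For the lower bound, round $t$ up to a multiple of $L$. Take $u=1$, $J=\lceil\ln N\rceil$, and $H=Jt$. If $v\in D_H$ has a small cluster, Lemma \ref{lem_loc}(i) provides sites $v_j\in D_{jt}$, $j=1,\ldots,J$, with $v_J=v$ and $\sum_j\dist(v_j,v_{j+1})\le CJt$. The number of such sequences is at most
\[
\e^{CJ}\Bigl(\sum_w\e^{-\dist(v,w)/t}\Bigr)^J\le(Ct^d)^J.
\]
If $v_j\in D_{jt}$, the copies restarted from $\mathbf 0$ and $\mathbf 1$ at time $(j-1)t$ disagree at $v_j$ at time $jt$. These $J$ events are independent, and each has probability $m(t)$. By \eqref{m_basic} and \eqref{large},
\[
N^{-1}\e^{-\lambda_nJt}\le m(Jt)\le2\bigl(Ct^dm(t)\bigr)^J.
\]
Taking $J$th roots gives the lower bound.

For the upper bound, choose $M$ and $u$ with $t=t(u)$. For $A\subset V$, let $Y^{A,i}$ be $Y_L$ with all values on $A$ replaced by $i\in\{0,1\}$. Put
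\[
F(A)=\bigl\{\Phi_{L,H}(Y^{A,1})(v)\ne\Phi_{L,H}(Y^{A,0})(v)\bigr\}.
\]
Suppose that $v\in D_H$ has a regular clan. Let $A$ be the union of the $Q_i$ for which $(i,1)$ belongs to the cluster of $v$. The two configurations equal to $X_L^\pm$ on $A$ and to $Y_L$ elsewhere are admissible. By Lemma \ref{lem_loc}(ii), their evolutions disagree at $v$ at time $H$. They lie between $Y^{A,0}$ and $Y^{A,1}$, so $F(A)$ occurs. There are at most $\e^{C\ln^3t}$ possibilities for $A$. By Lemma \ref{lem_reg}, some non-random $A$ therefore satisfies
\begin{equation}\label{seed}
A\subset B_{Ct}(v),\qquad|A|\le C\ln^2t,\qquad\PP_u(F(A))\ge\e^{-C\ln^3t}m(t).
\end{equation}
The function $g(\eta)=\EE\,\Phi_{L,t}(\eta)(v)-\EE Y_0(v)$ has $L^2(\pi_n)$ norm at most $\e^{-\lambda_n(t-L)}$. The law of $Y^{A,i}$ has density at most $\kappa^{-|A|}$ with respect to $\pi_n$. Hence
\[
\PP_u(F(A))=\EE g(Y^{A,1})-\EE g(Y^{A,0})\le2\kappa^{-|A|}\e^{-\lambda_n(t-L)},
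\]
and the upper bound follows from \eqref{seed}.
\end{proof}

The event $F(A)$ can be made local, which has two consequences.

\begin{proposition}\label{prop_low}
The gaps $\lambda_n$ converge to some $\lambda\in(0,1]$. Moreover, for $t_*\le t\le\ln^2N$,
\begin{equation}\label{lowtail}
\PP\{T_n\le t\}\le\exp\bigl(-Nm(t)\,\e^{-C\ln^3t}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Take $A$ from \eqref{seed} and put $R=t^3$. Let $F_v$ be the event that
\begin{enumerate}
\item no site of $A$ is updated during $[0,L]$;
\item $F(A)$ occurs;
\item the cluster of $v$ is small;
\item for each $w\in B_R(v)$, the bounding processes on $B_R(w)$ started at time $L-R$ agree at $w$ at time $L$.
\end{enumerate}
Condition 1 makes $Y^{A,0}$ and $Y^{A,1}$ admissible, so $F_v$ implies $v\in D_H$. Given condition 1, $Y_L$ still has law $\pi_n$, since each single update preserves $\pi_n$. Thus conditions 1 and 2 hold with probability $\e^{-L|A|}\PP_u(F(A))$. Conditions 3 and 4 fail with probability at most $\e^{-M}m(t)+CR^d\e^{-c\sqrt R}$. As $m(t)\ge\e^{-t}$, we conclude that
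\[
\PP_u(F_v)\ge\e^{-C\ln^3t}m(t).
\]

If $F_v$ occurs and we change the updates outside $B_{2R}(v)$, then conditions 1, 3, and 4 persist, and $Y_L$ stays the same on $B_R(v)$. By Lemma \ref{lem_loc}(ii), condition 2 persists too. So $F_v$ depends only on the updates in $B_{2R}(v)$. We can choose $cN/R^d$ sites for which these balls are disjoint, and \eqref{lowtail} follows by independence.

Now fix $t$ and take two large tori, of sides $n$ and $n'$, with partitions that match on $B_{2R}(v)$. By Remark \ref{rem_tori}, the updates in $B_{2R}(v)$ which produce $F_v$ on the first torus also produce a disagreement at $v$ on the second. With the obvious notation, $m_{n'}(t)\ge\e^{-C\ln^3t}m_n(t)$. Proposition \ref{prop_rate} and symmetry give $|\lambda_n-\lambda_{n'}|\le Ct^{-1}\ln^3t$. Since $t$ is arbitrary, $(\lambda_n)$ is a Cauchy sequence. Its limit lies in $(0,1]$ by \eqref{gap}.
\end{proof}

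\section{Poisson approximation for the islands}

For the rest of the paper, we fix the horizon by taking
\[
M=\lceil\ln N/(\lambda L)\rceil,
\]
and only $u\in[\frac12,2]$ varies. Throughout this section, $t=t(u)$. Put $\mu(t)=\EE Z_t=\EE_uZ_H$. A clan is \emph{live} if it is the clan of some site of $D_H$. Let $\tilde Z$ be the number of small live clans, and let $\Lambda(u)=\EE_u\tilde Z$.

\begin{lemma}\label{lem_compare}
Uniformly in $u$,
\begin{equation}\label{compare}
\mu(t)\le Nm(t)\le C(\ln\ln N)^2\mu(t),\qquad\Lambda(u)=\bigl(1+O(N^{-c})\bigr)\mu(t).
\end{equation}
\end{lemma}

\begin{proof}
Call $v\in D_H$ \emph{exceptional} if its clan is not small, or if some $w\in D_H$ within distance $\ln^2N$ of $v$ has a different clan. We claim that
\begin{equation}\label{exc}
\PP_u\{v\text{ is exceptional}\}\le N^{-c}m(t).
\end{equation}
The first possibility is covered by \eqref{large}. For the second, fix a small set $\cC$. By Lemma \ref{lem_loc}(ii), the event that $v\in D_H$ and $\cC$ is its cluster depends only on the updates in layer $0$ and within distance $3$ of $\cC$. The cluster of $w$ has at least $M$ blocks. It therefore contains a $1$-connected set $\Gamma$ of $M-1$ blocks that includes the top block of $w$. This set lies in the layers $2,\ldots,M$, at distance at least $6$ from $\cC$. For each such $\Gamma$, the event that it is bad is independent of the preceding event. Summing over $\Gamma$, $w$, and $\cC$ gives the bound $C(\ln N)^{2d}\e^{-2(M-1)}m(t)$, which proves \eqref{exc}.

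A small clan has spatial diameter at most $CM\le\ln^2N$. So islands without exceptional sites correspond bijectively to live clans without exceptional sites. Hence $|Z_H-\tilde Z|$ is at most the number of exceptional sites, and
\begin{equation}\label{ZZ}
\EE_u|Z_H-\tilde Z|\le N^{1-c}m(t).
\end{equation}
A regular clan accounts for at most $C\ln^2M$ sites of $D_H$. Lemma \ref{lem_reg} thus gives $Nm(t)\le C\Lambda(u)\ln^2M$. Together with \eqref{ZZ} and $Z_H\le|D_H|$, this proves \eqref{compare}.
\end{proof}

The blocks give no control of the initial layer. The next lemma shows that this layer has almost no effect on the expected number of islands. Let $\mathcal F$ be the $\sigma$-algebra generated by the updates in $[0,L]$.

We use the following theorem of Bourgain, Kahn, Kalai, Katznelson and Linial \cite{BKKKL}. Let $A$ be an event determined by $N$ i.i.d.\ variables. Let $I_v(A)$ be the probability that the variables other than the $v$th do not determine whether $A$ occurs. Then, with an absolute constant $c$,
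\begin{equation}\label{BKKKL}
\max_vI_v(A)\ge c\,\PP(A)\bigl(1-\PP(A)\bigr)\frac{\ln N}N.
\end{equation}

\begin{lemma}\label{lem_first}
We have $\EE\bigl|\EE(Z_t\mid\mathcal F)-\mu(t)\bigr|\le CNm(t)/\ln N$.
\end{lemma}

\begin{proof}
Regard $f=\EE(Z_t\mid\mathcal F)$ as a function of the i.i.d.\ variables $\omega_v$, where $\omega_v$ consists of the updates at $v$ during $[0,L]$. Let $X^{\pm,v,i}$ be defined like $X^\pm$, except that $v$ is frozen at the value $i$ during $[0,L]$. These processes do not depend on $\omega_v$, and $X^{\pm,v,0}\le X^\pm\le X^{\pm,v,1}$ for every $\omega_v$. Adding or removing one site changes the number of islands by at most $C$. Therefore, as $\omega_v$ varies, $f$ varies by at most
\[
O_v=C\sum_\pm\EE\bigl(|X_t^{\pm,v,1}|-|X_t^{\pm,v,0}|\bigm|\mathcal F\bigr).
\]

Put $g_t(\eta)=\EE|\Phi_{0,t}(\eta)|$, and let $\eta^v$ be $\eta$ flipped at $v$. With probability $\e^{-L}$, independently of the frozen processes, $v$ has no update in $[0,L]$. On this event, the frozen processes are ordinary copies of the chain. By monotonicity,
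\[
\EE O_v\le C\e^L\bigl(g_t(\mathbf 1)-g_t(\mathbf 1^v)+g_t(\mathbf 0^v)-g_t(\mathbf 0)\bigr).
\]
All flip rates are at least $\kappa$, and $g_t(\mathbf 1)-g_t(\mathbf 0)=Nm(t)$. The backward Kolmogorov equation at $\mathbf 1$ and $\mathbf 0$, followed by \eqref{m_basic}, thus gives
\[
\sum_v\EE O_v\le-CNm'(t)\le CNm(t).
\]

The events $\{f>a\}$ are translation invariant, and every translation orbit contains at least $N/d$ sites. Also $\int I_v(\{f>a\})\,\mathrm da\le2\EE O_v$. By \eqref{BKKKL},
\[
\sum_v\EE O_v\ge c\ln N\int_{\mathbb R}\PP\{f>a\}\PP\{f\le a\}\,\mathrm da.
\]
The last integral equals $\frac12\EE|f-f'|$ for an independent copy $f'$ of $f$, and is thus at least $\frac12\EE|f-\EE f|$.
\end{proof}

\begin{proposition}\label{prop_pois}
Uniformly in $u$, the total variation distance between the law of $Z_t$ and $\mathsf{Pois}(\mu(t))$ is at most $C\mu(t)(\ln\ln N)^2/\ln N$.
\end{proposition}

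\begin{proof}
Order the blocks of layer $M$. Write $\tilde Z=\sum_b\xi_b$, where $\xi_b$ indicates that $b$ lies in a small clan and is the first of its top blocks to meet $D_H$. By Lemma \ref{lem_loc}(ii), given $\mathcal F$, $\xi_b$ depends only on the updates within distance $10LM+7$ of $b$. Write $b\approx b'$ if the distance between $b$ and $b'$ is at most $20LM+14$. Given $\mathcal F$, $\xi_b$ is then independent of the family $(\xi_{b'},b'\not\approx b)$.

Put $p_b=\EE_u(\xi_b\mid\mathcal F)$. By the Chen--Stein bound (Theorem 1 in \cite{AGG}), the conditional law of $\tilde Z$ is within total variation distance
\[
\sum_{b\approx b'}p_bp_{b'}+\sum_{b\approx b',\,b\ne b'}\EE_u(\xi_b\xi_{b'}\mid\mathcal F)
\]
of $\mathsf{Pois}(\sum_bp_b)$. If $\xi_{b'}=1$, then $b'$ belongs to a $1$-connected set of $M-1$ bad blocks in the layers $2,\ldots,M$. This event is independent of $\mathcal F$, so $p_{b'}\le\e^{-2(M-1)}$. If $\xi_b\xi_{b'}=1$ for a pair in the second sum, then $b$ contains an exceptional site. By \eqref{exc}, both sums therefore have expectation at most $N^{1-c}m(t)$.

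The distance between two Poisson laws is at most the difference of their means. So \eqref{ZZ} and Lemma \ref{lem_first} bound the distance in the statement by $CNm(t)/\ln N$. Now apply \eqref{compare}.
\end{proof}

\section{Thinning trick}\label{sec_thin}

Proposition \ref{prop_rate} and Lemma \ref{lem_compare} determine $\mu(t)$ only up to an unbounded factor, whereas we need the effect of a bounded shift in $t$. This is why we have kept the horizon fixed. After time $L$, the updates under $\PP_u$ are the $(u/2)$-thinning of those under $\PP_2$. The blocks and the events built from them are the same for all $u$, and only their weights change. The following general statement exploits this.

\begin{theorem}\label{th_trick}
Let $a_n\to\infty$, $w>0$, and let $I\subset(0,\infty)$ be an open interval. For each $n$, suppose that $\PP_u$ governs a Poisson process with intensity $u\nu_n$ and an independent random element whose law does not depend on $u$. Let
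\[
\Lambda_n(u)=\sum_j\PP_u(A_{n,j})
\]
be a finite sum, where each event $A_{n,j}$ is determined by that random element and by the Poisson process on a non-random set of $\nu_n$-measure at most $wa_n$. Assume that $a_n^{-1}\ln\Lambda_n\to\varphi$ pointwise on $I$, with $\varphi$ continuously differentiable. Then
\[
a_n^{-1}(\ln\Lambda_n)'\to\varphi'\quad\text{locally uniformly on }I.
\]
\end{theorem}

\begin{proof}
Let $z\le wa_n$ be the measure of the set attached to $A_{n,j}$. The conditional probability $\alpha_k$ of $A_{n,j}$, given that this set contains $k$ points, does not depend on $u$. So
\[
\e^{wa_nu}\,\PP_u(A_{n,j})=\e^{(wa_n-z)u}\sum_{k=0}^\infty\alpha_k\frac{(zu)^k}{k!}
\]
is a power series in $u$ with non-negative coefficients. The same is then true of $\e^{wa_nu}\Lambda_n(u)$. By H\"older's inequality, the smooth functions
\[
s\mapsto a_n^{-1}\ln\Lambda_n(\e^s)+w\e^s
\]
are convex. They converge to the continuously differentiable function $\varphi(\e^s)+w\e^s$. The derivative of a convex function lies between its left and right difference quotients, so the derivatives converge pointwise. They are monotone and their limit is continuous, so the convergence is locally uniform.
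\end{proof}

We apply this to
\[
\Lambda(u)=\sum_{\Gamma\text{ small}}\PP_u\{\Gamma\text{ is a live clan}\}.
\]
The Poisson process consists of the updates in $(L,H]$, and the additional random element consists of those in $[0,L]$. By Lemma \ref{lem_loc}(ii), the event indexed by $\Gamma$ is determined by layer $0$ and the blocks within distance $7$ of $\Gamma$. These blocks have space-time volume at most $CM\le w\ln N$ for a constant $w$. By Proposition \ref{prop_rate}, \eqref{compare}, and $\lambda_n\to\lambda$,
\begin{equation}\label{crude}
\frac{\ln\Lambda(u)}{\ln N}\to1-u,\qquad u\in\bigl(\tfrac12,2\bigr).
\end{equation}
Theorem \ref{th_trick} with $a_n=\ln N$ gives $(\ln\Lambda)'(u)=-(1+o(1))\ln N$, locally uniformly. Since $t'(u)=ML\sim\lambda^{-1}\ln N$, \eqref{compare} yields
\begin{equation}\label{ratio}
\ln\frac{\mu(t+s)}{\mu(t)}=-(\lambda+o(1))s+o(1),
\end{equation}
uniformly over $t$ and $t+s$ in the interval $J_n=\bigl[\frac2{3\lambda}\ln N,\frac3{2\lambda}\ln N\bigr]$.

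\section{Proof of Theorems \ref{th_main} and \ref{th_pois}}

The convergence of $\lambda_n$ was shown in Proposition \ref{prop_low}. By \eqref{compare} and \eqref{crude}, the continuous function $\mu$ tends to infinity at the left end of $J_n$ and to zero at its right end. Choose $t_n\in J_n$ with $\mu(t_n)=1$. Then \eqref{compare} and Proposition \ref{prop_rate} give $\lambda_nt_n=\ln N+O((\ln\ln N)^3)$.

By \eqref{ratio}, $\mu(t_n+s/\lambda)\to\e^{-s}$ for each $s$. Theorem \ref{th_pois} now follows from Proposition \ref{prop_pois}. For $S_n=\lambda(T_n-t_n)$, we obtain
\[
\PP\{S_n\le s\}=\PP\{Z_{t_n+s/\lambda}=0\}\to\exp(-\e^{-s}).
\]

For the convergence of moments, we show that $\sup_n\EE|S_n|^k<\infty$ for every $k$. By \eqref{ratio}, for large $n$ and $0\le s\le\frac14\ln N$,
\begin{equation}\label{twosided}
\mu(t_n+s/\lambda)\le2\e^{-s/2},\qquad\tfrac12\e^{s/2}\le\mu(t_n-s/\lambda)\le2\e^{2s}.
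\end{equation}
In this range, $\PP\{S_n>s\}\le2\e^{-s/2}$. In particular, $\PP\{T_n>\bar t\}\le2N^{-1/8}$ for $\bar t=t_n+\ln N/(4\lambda)$. Restarting the two copies at multiples of $\bar t$ gives $\PP\{T_n>j\bar t\}\le(2N^{-1/8})^j$ for all $j\in\mathbb N$. So the positive part of $S_n$ has bounded moments.

For $0\le s\le\frac14\ln\ln N$, Proposition \ref{prop_pois} and \eqref{twosided} give
\[
\PP\{S_n\le-s\}\le\exp\bigl(-\tfrac12\e^{s/2}\bigr)+(\ln N)^{-1/3}.
\]
By monotonicity, this extends to all $s\ge0$ if the last term is doubled. For $\bar s=(\ln\ln N)^4$, we combine \eqref{lowtail}, the inequality $Nm\ge\mu$, and \eqref{twosided} to get $\PP\{S_n\le-\bar s\}\le1/N$. Finally, $S_n\ge-2\ln N$. Hence the $k$th moment of the negative part of $S_n$ is at most
\[
\int_0^\infty ks^{k-1}\exp\bigl(-\tfrac12\e^{s/2}\bigr)\,\mathrm ds+\frac{2\bar s^{\,k}}{(\ln N)^{1/3}}+\frac{(2\ln N)^k}N,
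\]
which is bounded in $n$.\qed

\section{Concluding remarks and open problems}

The proofs use the models only through monotonicity, reversibility, symmetry, the bounds $\kappa\le c_v\le1-\kappa$, property (R), and the estimates \eqref{WM} and \eqref{SD}. The thinning step needs even less. Theorem \ref{th_trick} applies whenever a rare event can be verified on a region whose volume is at most proportional to the logarithm of its inverse probability. It may therefore be useful for other extinction and absorption times for which no quasi-stationary theory is available.

Two parts of the conjectures in \cite{CEGW} remain open. The first is the supercritical random-cluster model for $d\ge3$. There one would need \eqref{WM}, as well as a substitute for droplets based on local uniqueness of large components. The second is the critical point, where a Gumbel law is also predicted when the transition is continuous. Our block construction does not apply there, because it requires a finite correlation length.

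It would also be of interest to determine the centering $t_n$ more precisely. Does $\lambda_nt_n-\ln N$ converge? This is closely tied to whether an island, conditioned to survive for a long time, has a limiting shape.

\begin{thebibliography}{99}

\bibitem{AGG}
R.~Arratia, L.~Goldstein, and L.~Gordon.
Two moments suffice for Poisson approximations: the Chen--Stein method.
{\em Ann. Probab.}, 17:9--25, 1989.

\bibitem{AG}
L.~J. Attrill and T.~M. Garoni.
The clumsy coupon collector's problem.
arXiv:2605.14206, 2026.

\bibitem{BD}
V.~Beffara and H.~Duminil-Copin.
The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$.
{\em Probab. Theory Relat. Fields}, 153:511--542, 2012.

\bibitem{BS}
A.~Blanca and A.~Sinclair.
Random-cluster dynamics in $\mathbb Z^2$.
{\em Probab. Theory Relat. Fields}, 168:821--847, 2017.

\bibitem{BKKKL}
J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson, and N.~Linial.
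The influence of variables in product spaces.
{\em Israel J. Math.}, 77:55--64, 1992.

\bibitem{CEGW}
A.~Collevecchio, E.~M. El\c{c}i, T.~M. Garoni, and M.~Weigel.
On the coupling time of the heat-bath process for the Fortuin--Kasteleyn random-cluster model.
{\em J. Stat. Phys.}, 170:22--61, 2018.

\bibitem{DR}
A.~Deshayes and L.~T. Rolla.
Scaling limit of subcritical contact process.
{\em Stochastic Process. Appl.}, 127, 2017.

\bibitem{DRT}
H.~Duminil-Copin, A.~Raoufi, and V.~Tassion.
Sharp phase transition for random-cluster and Potts models via decision trees.
{\em Ann. of Math.}, 189:75--99, 2019.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi.
On a classical problem of probability theory.
{\em Publ. Math. Inst. Hung. Acad. Sci., Ser. A}, 6:215--220, 1961.

\bibitem{GaSe}
S.~Ganguly and I.~Seo.
Information percolation and cutoff for the random-cluster model.
{\em Random Structures Algorithms}, 57:770--822, 2020.

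\bibitem{Gerl}
P.~Gerl.
Wahrscheinlichkeitsma{\ss}e auf diskreten Gruppen.
{\em Arch. Math.}, 31:611--619, 1978.

\bibitem{GS}
R.~Gheissari and A.~Sinclair.
Spatial mixing and the random-cluster dynamics on lattices.
{\em Random Structures Algorithms}, 64, 2024.

\bibitem{Gr}
G.~Grimmett.
{\em The random-cluster model.}
Berlin: Springer, 2006.

\bibitem{HS}
M.~Harel and Y.~Spinka.
Finitary codings for the random-cluster model and other infinite-range monotone models.
{\em Electron. J. Probab.}, 27, 2022.

\bibitem{Holley}
R.~Holley.
On the asymptotics of the spin-spin autocorrelation function in stochastic Ising models near the critical temperature.
In {\em Spatial stochastic processes}. Boston: Birkh\"auser, 1991.

\bibitem{Hol}
L.~Holst.
On birthday, collectors', occupancy and other classical urn problems.
{\em Int. Stat. Rev.}, 54:15--27, 1986.

\bibitem{Il}
A.~Ilienko.
Limit theorems in the extended coupon collector's problem.
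arXiv preprint, February 2020.

\bibitem{KO}
J.~F.~C. Kingman and S.~Orey.
Ratio limit theorems for Markov chains.
{\em Proc. Amer. Math. Soc.}, 15:907--910, 1964.

\bibitem{LS13}
E.~Lubetzky and A.~Sly.
Cutoff for the Ising model on the lattice.
{\em Invent. Math.}, 191:719--755, 2013.

\bibitem{LS16}
E.~Lubetzky and A.~Sly.
Information percolation and cutoff for the stochastic Ising model.
{\em J. Amer. Math. Soc.}, 29:729--774, 2016.

\bibitem{MO}
F.~Martinelli and E.~Olivieri.
Approach to equilibrium of Glauber dynamics in the one phase region. I. The attractive case.
{\em Comm. Math. Phys.}, 161:447--486, 1994.

\bibitem{Ott}
S.~Ott.
Weak mixing and analyticity of the pressure in the Ising model.
{\em Comm. Math. Phys.}, 377:675--696, 2020.

\bibitem{PW}
J.~G. Propp and D.~B. Wilson.
Exact sampling with coupled Markov chains and applications to statistical mechanics.
{\em Random Structures Algorithms}, 9:223--252, 1996.

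\bibitem{YS}
S.~Yang and A.~Sly.
Information percolation and cutoff for Potts Glauber dynamics.
arXiv:2608.26259, 2026.

\end{thebibliography}
\end{document}
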